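\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\pv}{\,\mathrm{p.v.}\!}

\title{H\"older self-similar blow-up for the generalized\\ De Gregorio equation by a direct contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zheng proved that $w_t+auw_x=u_xw$, $u_x=Hw$, has an exactly self-similar $C^\alpha$ blow-up solution, analytic in $a$, whenever $0<\alpha<1$ and $|a\alpha|$ is below an absolute constant. We give a short, self-contained proof. For a suitable unknown, the profile equation is a quadratic fixed-point equation in a weighted $L^2$ space, and at $a=0$ its linear part has norm at most $6/7$ for every $\alpha$. Picard iteration therefore converges, and no formula for the inverse of the linearized operator is needed.
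\end{abstract}

\section{Introduction}

We consider the equation
\begin{equation}\label{pde}
w_t+auw_x=u_xw,\qquad u(x,t)=\int_0^x Hw(y,t)\,dy,\qquad
Hw(x)=\frac1\pi\pv\int_\R\frac{w(y)}{x-y}\,dy .
\end{equation}
It is due to Constantin, Lax and Majda \cite{CLM} for $a=0$, to De Gregorio \cite{DG} for $a=1$, and to Okamoto, Sakajo and Wunsch \cite{OSW} in general. The function
\begin{equation}\label{ansatz}
w(x,t)=\frac1{1-t}\,W\Big(\frac{x}{(1-t)^{(1+\lambda)/\alpha}}\Big),\qquad t<1,
\end{equation}
solves \eqref{pde} exactly when
\begin{equation}\label{profile}
\Big(\frac{1+\lambda}{\alpha}\,x+aU\Big)W'+(1-HW)W=0,\qquad U(x)=\int_0^xHW .
\end{equation}
Let $C^\alpha(\R)$ be the Banach space of bounded, uniformly $\alpha$-H\"older functions (Lipschitz functions if $\alpha=1$).

\begin{theorem}
There is an absolute constant $c>0$ with the following property. For every $\alpha\in(0,1]$ and every real $a$ with $|a\alpha|<c$, there are a real odd function $W=W(\cdot\,;a)\in C^\alpha(\R)$ and a number $\lambda=\lambda(a)>-1$ such that \eqref{ansatz} solves \eqref{pde}. The ratio $W(x)/x^\alpha$ has a nonzero limit as $x\downarrow0$. In particular $W\not\equiv0$, and $w$ blows up at $t=1$. The maps $a\mapsto W(\cdot\,;a)\in C^\alpha(\R)$ and $a\mapsto\lambda(a)$ extend holomorphically to the disc $|a|<c/\alpha$, and $\lambda(0)=0$.
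\end{theorem}

The solution is classical for $x\ne0$: there $W$ is continuously differentiable, and $HW$ is bounded and continuous on all of $\R$. Each term of \eqref{profile} extends continuously by zero to $x=0$.

\paragraph{Previous results.}
Elgindi and Jeong \cite{EJ} found the explicit profiles for $a=0$ and continued them to small $|a\alpha|$ when $1/\alpha$ is an integer. Stability and asymptotically self-similar $C^\alpha$ blow-up were treated by Elgindi, Ghoul and Masmoudi \cite{EGM} and by Chen, Hou and Huang \cite{CHH}. The theorem for all $\alpha\in(0,1)$ is due to Zheng \cite[Theorem 1]{Z}. (That statement writes the exponent in \eqref{ansatz} as $1+\lambda$, which only renames $\lambda$.) Huang, Qin, Wang and Wei \cite{HQWW} later used Schauder's theorem to construct profiles for all $a\le1$. Those profiles vanish linearly at the origin, so they correspond to $\alpha=1$. To our knowledge, Zheng's is the only earlier proof of the full theorem; the recent account in \cite{HQS} also refers to \cite{EJ,Z} for H\"older profiles.

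The proofs in \cite{EJ,Z} solve the linearization of \eqref{profile} explicitly and use $\lambda$ to meet a solvability condition. They then bound the solution formula term by term in Sobolev spaces. This requires higher-order Hardy inequalities and estimates for the Hilbert transform and its derivatives in the variable $x^\alpha$.

\paragraph{What is new.}
Our contribution is the proof. We eliminate $\lambda$ and take as unknown the derivative, with respect to $\alpha\log x$, of the ratio of the profile to the $a=0$ profile. The new estimate \eqref{key} shows that the resulting equation is already a contraction, uniformly in $\alpha$. This removes the solution formula, the solvability condition and the higher-order estimates. We use only textbook tools, and no result from the papers above.

The ingredients have precedents. The profile in Step 2 is that of \cite{EJ}, and we verify it again. The subtraction of $HW(0)$ in Step 1 is a steady version of a normalization used in dynamic rescaling; see \cite{CHH}, \cite[\S3]{HL} and also \cite[\S2.2]{HQWW}. Weighted $L^2$ bounds for $H$ are combined with Hardy inequalities in \cite{CHH}, and fixed-point constructions of other profiles appear in \cite{HQWW,C}. The cotangent symbol in Lemma~\ref{hilbert} is classical, as is the completion of the square in Lemma~\ref{hardy} (the P\"oschl--Teller ground state).

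\section{Two lemmas}

Fix $\alpha\in(0,1]$ and put
\[
\theta=\frac{\pi\alpha}2,\qquad \ep=a\alpha,\qquad \beta=\frac9{10}.
\]
The letter $C$ denotes absolute constants; none depends on $\alpha$. We work in the variable $s=\alpha\log x\in\R$. A function $f(s)$ defines the odd function
\[
f^\sharp(x)=\sgn(x)\,f(\alpha\log|x|),\qquad f^\sharp(0)=0 .
\]
We write $\|\cdot\|_p$ for the norm of $L^p(\R,ds)$. Let $X$ be the complex Hilbert space with norm
\[
\|g\|=\|e^{-\beta s}g\|_2 .
\]
Translations satisfy $\|g(\cdot-\tau)\|=e^{-\beta\tau}\|g\|$.

\begin{lemma}\label{hardy}
For $g\in X$ let $Jg(s)=\int_{-\infty}^s g$. Then
\[
\|Jg\|\le\frac{\|g\|}\beta,\qquad |Jg(s)|\le e^{\beta s}\|g\|,\qquad
\|(\sech s)\,Jg\|\le\frac{\|g\|}{\sqrt{\beta(1+\beta)}} .
\]
\end{lemma}

\begin{proof}
The function $\chi=e^{-\beta s}Jg$ is the convolution of $e^{-\beta s}g$ with $e^{-\beta s}\mathbf 1_{s>0}$. Young's inequality gives the first two bounds. Since $\chi'+\beta\chi=e^{-\beta s}g$, we have $\chi\in H^1(\R)$, and integration by parts gives
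\[
\|g\|^2=\int\big(|\chi'|^2+\beta^2|\chi|^2\big)
=\int|\chi'+\beta\chi\tanh s|^2+\beta(1+\beta)\int|\chi|^2\sech^2s .
\]
This proves the third bound.
\end{proof}

\begin{lemma}\label{hilbert}
Let $f\in L^1(\R)\cap H^1(\R)$. Then $Hf^\sharp$ is even and continuous on $\R$, and $Hf^\sharp(0)=-\theta^{-1}\int f$. The function
\[
\cH f(s)=Hf^\sharp(e^{s/\alpha})-Hf^\sharp(0)
\]
satisfies
\[
\|\cH f\|_\infty\le\frac C\theta\big(\|f\|_1+\|f'\|_2\big),
\qquad\text{and}\qquad
\|\cH f\|\le\frac{\|f\|}{\beta\sin\theta}\quad\text{if also } f,f'\in X .
\]
\end{lemma}

\begin{proof}
Since $f^\sharp$ is odd, $Hf^\sharp(x)=\frac2\pi\pv\int_0^\infty\frac{y f^\sharp(y)}{x^2-y^2}\,dy$. This gives the evenness and the value at $0$. For $x=e^{s/\alpha}$, the substitution $y=xe^{-\tau/\alpha}$ gives
\[
\cH f(s)=\frac2\pi\pv\int_0^\infty\frac{x^2f^\sharp(y)}{x^2-y^2}\,\frac{dy}y
=\frac1\theta\pv\int_\R\frac{f(s-\tau)}{1-e^{-2\tau/\alpha}}\,d\tau .
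\]
Pairing $\tau$ with $-\tau$, we obtain
\begin{equation}\label{fold}
\theta\,\cH f(s)=\int_0^\infty f(s-\tau)\,d\tau
+\int_0^\infty\frac{f(s-\tau)-f(s+\tau)}{e^{2\tau/\alpha}-1}\,d\tau .
\end{equation}
The last integrand is bounded by the integrable function $\|f'\|_2\sqrt{2\tau}/(e^{2\tau}-1)$. So the principal values exist and the first estimate holds. By dominated convergence, $\cH f$ is continuous and tends to $0$ as $s\to-\infty$. Hence $Hf^\sharp$ is continuous on $\R$.

Now let $f,f'\in X$. Then $\|f(\cdot-\tau)-f(\cdot+\tau)\|\le2\tau e^{\beta\tau}\|f'\|$, so both integrals in \eqref{fold} converge absolutely in $X$. By Plancherel's theorem, the transform $f\mapsto\int e^{-zs}f(s)\,ds$, $z=\beta+i\xi$, is a constant multiple of an isometry from $X$ to $L^2(d\xi)$. It turns \eqref{fold} into multiplication by
\[
\frac1z+\int_0^\infty\frac{e^{-z\tau}-e^{z\tau}}{e^{2\tau/\alpha}-1}\,d\tau
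=\frac1z+\sum_{n\ge1}\Big(\frac1{z+2n/\alpha}+\frac1{z-2n/\alpha}\Big)
=\theta\cot(\theta z).
\]
Here we expanded a geometric series and used the partial fraction expansion of the cotangent. Finally,
\[
|\cot(\theta z)|^2=\frac{\cos^2(\beta\theta)+\sinh^2(\theta\xi)}{\sin^2(\beta\theta)+\sinh^2(\theta\xi)}\le\frac1{\sin^2(\beta\theta)},
\]
and $\sin(\beta\theta)\ge\beta\sin\theta$ by concavity.
\end{proof}

\section{Proof of the theorem}

\paragraph{Step 1. Eliminating $\lambda$.}
Let $Ah(s)=\int_0^\infty h(s-\alpha\tau)e^{-\tau}d\tau$. This is the average over $(0,x)$, written in the variable $s$. We will find $f\in L^1\cap H^1$ such that
\begin{equation}\label{reduced}
(1+\ep Ah)\,f'=(1+h)\,f,\qquad h=\cH f .
\end{equation}
Given such an $f$, let $m=Hf^\sharp(0)$. If $m\ne1$, set
\begin{equation}\label{recover}
W=\frac{f^\sharp}{m-1},\qquad 1+\lambda=\frac{1-\ep m}{m-1}.
\end{equation}
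At $x=e^{s/\alpha}$ we then have
\[
xW'=\frac{\alpha f'}{m-1},\qquad HW=\frac{m+h}{m-1},\qquad \frac Ux=\frac{m+Ah}{m-1}.
\]
The left side of \eqref{profile} thus equals $(m-1)^{-2}\big[(1+\ep Ah)f'-(1+h)f\big]$. So \eqref{reduced} implies \eqref{profile} for $x>0$, and by oddness for $x<0$.

\paragraph{Step 2. The solution for $\ep=0$.}
Put
\[
f_0=-\frac{\sin\theta}{\cosh s+\cos\theta},\qquad
h_0=-\frac{e^s+\cos\theta}{\cosh s+\cos\theta}.
\]
Then $1+h_0=-\sinh s/(\cosh s+\cos\theta)$. Since $\cos\theta\ge0$, we get
\begin{equation}\label{base}
f_0'=(1+h_0)f_0,\quad |f_0|\le\sin\theta\,\sech s,\quad |1+h_0|\le1,\quad |h_0|\le4\min(1,e^s).
\end{equation}
In particular $\|h_0\|\le C$, because $0<\beta<1$.

The function $G(\zeta)=2/(1+(-i\zeta)^\alpha)$ is holomorphic in the upper half-plane, H\"older continuous up to $\R$, and $O(|\zeta|^{-\alpha})$ at infinity. Cauchy's formula therefore gives $H(-\operatorname{Im}G)=\operatorname{Re}G$ on $\R$. For real $x$ we have $G(-x)=\overline{G(x)}$, and
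\[
G(e^{s/\alpha})=\frac2{1+e^{s-i\theta}}=2+h_0(s)-if_0(s).
\]
Hence $Hf_0^\sharp(0)=2$ and $\cH f_0=h_0$. So $f_0$ solves \eqref{reduced} for $\ep=0$.

\paragraph{Step 3. The key estimate.}
We look for a solution of the form
\[
f=f_0\,(1+Jg),\qquad g\in X .
\]
By \eqref{base}, the correction $\phi=f_0Jg$ satisfies $|\phi|+|\phi'|\le\theta\,(\sech s)(2|Jg|+|g|)$. Since $e^{\beta s}\sech s\in L^2\cap L^\infty$, Lemma~\ref{hardy} gives $\phi\in L^1\cap H^1$, $\phi,\phi'\in X$, and
\[
\|\phi\|_1+\|\phi'\|_2\le C\theta\|g\| .
\]
Define $Kg=\cH(f_0Jg)$. By Lemma~\ref{hilbert}, $h=h_0+Kg$ and $m=2-\theta^{-1}\int f_0Jg$, with
\begin{equation}\label{sup}
\|Kg\|_\infty+|m-2|\le C\|g\| .
\end{equation}
The last estimates of the two lemmas, together with $|f_0|\le\sin\theta\,\sech s$, give
\begin{equation}\label{key}
\boxed{\;\|Kg\|\le\frac{\|f_0Jg\|}{\beta\sin\theta}
\le\frac{\|(\sech s)\,Jg\|}{\beta}
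\le\frac{\|g\|}{\sqrt{\beta^3(1+\beta)}}\le\frac67\,\|g\|\;}
\end{equation}
because $\beta^3(1+\beta)=1.3851>49/36$.

\paragraph{Step 4. The contraction.}
We have $f'=f_0\big[(1+h_0)(1+Jg)+g\big]$. Dividing \eqref{reduced} by $f_0$ turns it into the equivalent equation
\begin{equation}\label{fixed}
g=T_\ep(g):=Kg+(Kg)(Jg)-\ep\,(Ah_0+AKg)\big[(1+h_0)(1+Jg)+g\big].
\end{equation}
We now allow $\ep$ to be complex.

Let $B$ be the space of bounded continuous functions in $X$, with norm $\|h\|_B=\|h\|+\|h\|_\infty$. We know that $\|h_0\|_B\le C$ and $\|Kg\|_B\le C\|g\|$. Also $\|Ah\|_B\le\|h\|_B$, since $A$ is an average of translations to the right. Every product in \eqref{fixed} is therefore controlled by
\[
\|h\,v\|\le\|h\|_B\|v\|,\qquad \|(1+h_0)v\|\le\|v\|\qquad(h\in B,\ v\in X).
\]
So $T_\ep(g)=Kg+Q(g,g)-\ep R(g)$, where $Q:X\times X\to X$ is bilinear and $R:X\to X$ is a polynomial of degree two. The norms of $Q$ and of the coefficients of $R$ are bounded by absolute constants. By \eqref{key}, there is an absolute $C_0\ge1$ such that, whenever $\|g_1\|,\|g_2\|\le r\le1$,
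\[
\|T_\ep(0)\|\le C_0|\ep|,\qquad
\|T_\ep(g_1)-T_\ep(g_2)\|\le\Big(\frac67+C_0r+C_0|\ep|\Big)\|g_1-g_2\| .
\]
Enlarge $C_0$ so that it also serves as the constant in \eqref{sup}, and choose
\[
r=\frac1{50C_0},\qquad c=\frac r{10C_0}.
\]
For $|\ep|<c$, the map $T_\ep$ has Lipschitz constant at most $9/10$ on the ball $\|g\|\le r$, and $\|T_\ep(0)\|\le r/10$. It maps this ball into itself and has a unique fixed point $g_\ep$ there.

The iterates $T_\ep^n(0)$ are $X$-valued polynomials in $\ep$, real for real $\ep$. They converge to $g_\ep$ uniformly on $|\ep|<c$. So $g_\ep$ is holomorphic in $\ep$, real for real $\ep$, and zero for $\ep=0$.

\paragraph{Step 5. Regularity and analyticity.}
Take $g=g_\ep$. By \eqref{sup}, the number $m$ and the bounded continuous function $h$ depend holomorphically on $\ep$, with $|m-2|\le1/50$ and $\|h\|_\infty\le3$. Since $c\le1/500$, both $|\ep m|$ and $\|\ep Ah\|_\infty$ are less than $1/2$. Hence \eqref{recover} defines a holomorphic function $\lambda$, which vanishes at $\ep=0$ and satisfies $\lambda>-1$ for real $\ep$. Moreover, \eqref{reduced} reads
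\begin{equation}\label{ode}
f'=\frac{1+h}{1+\ep Ah}\,f .
\end{equation}
The right side is continuous, so $f$ is continuously differentiable. By Step 1, \eqref{profile} holds classically for $x\ne0$.

Recall that $|f_0|\le\sech s$ and $|Jg|\le e^{\beta s}\|g\|$. Thus $g\mapsto(1+e^{-s})f$ is a continuous affine map from $X$ to $L^\infty$. So $(1+e^{-s})f$ is a holomorphic $L^\infty$-valued function of $\ep$, and by \eqref{ode} so is $e^{-s}f'$. The latter is the derivative of $f$ with respect to $e^s=x^\alpha$. Since $|x^\alpha-y^\alpha|\le|x-y|^\alpha$ for $x,y\ge0$, every continuously differentiable $f$ with $f(-\infty)=0$ satisfies
\[
\|f^\sharp\|_{C^\alpha}\le\|f\|_\infty+2\|e^{-s}f'\|_\infty .
\]
Therefore $W=f^\sharp/(m-1)$ belongs to $C^\alpha(\R)$ and is holomorphic in $\ep=a\alpha$ with values in that space.

Finally, $Jg(s)\to0$ as $s\to-\infty$, so
\[
\lim_{x\downarrow0}\frac{W(x)}{x^\alpha}=-\frac{2\sin\theta}{m-1}\ne0 .
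\]
The functions $W$ and $xW'$ are $O(|x|^\alpha)$, while $HW$ and $U/x$ are bounded. So every term of \eqref{profile} tends to zero as $x\to0$. This completes the proof. \qed

\end{document}
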